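# A short proof of the uniform estimates for the Favrie–Gavrilyuk system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchêne justified the Favrie–Gavrilyuk relaxation of the Serre–Green–Naghdi equations by proving that well-prepared solutions stay bounded for a time independent of the relaxation and shallowness parameters. We give a simpler proof of this theorem, under weaker hypotheses. An explicit change of unknowns makes the symmetrizer diagonal, and one integration by parts replaces the spectral decomposition of the stiff operator.

## 1. The theorem

Let $x\in\mathbb R^d$ or $\mathbb T^d$, with $d\in\{1,2\}$. Write $h=1+\zeta$ and $D=\partial_t+u\cdot\nabla$. Favrie and Gavrilyuk [FG] approximate the Serre–Green–Naghdi equations

$$Dh+h\nabla\cdot u=0,\qquad Du+\nabla\zeta+\frac{\mu}{3h}\nabla(h^2D^2h)=0 \tag{SGN}$$

by the following hyperbolic system, in which $\lambda$ is large:

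$$\begin{aligned}&Dh+h\nabla\cdot u=0, &&Du+\nabla\zeta=\frac{\lambda\mu}{3h}\nabla\Big(\frac\eta h(\eta-h)\Big),\\ &D\eta=w, &&Dw=-\frac{\lambda}{h^2}(\eta-h).\end{aligned}\tag{FG}$$

We measure solutions in the unknowns of [D]:

$$V=(\zeta,u,\iota,\kappa),\qquad \iota=\frac{\eta-h}{\varepsilon},\quad \kappa=\frac{\delta w}{h},\qquad\text{where } \varepsilon=(\lambda\mu)^{-1/2},\quad \delta=\mu^{1/2}.$$

Let $|\cdot|_n$ be the $H^n$ norm and $(\cdot,\cdot)$ the $L^2$ product. Fix integers $s>1+d/2$ and $1\le m\le s$. Given $\tilde\lambda\ge1$, put

$$\theta=\tilde\lambda^{-1/2},\qquad \omega_j=\theta^{\max(j-m,0)},\qquad \|f\|_r=\sum_{j=0}^r\omega_j\,|\partial_t^jf|_{r-j}\quad(0\le r\le s).$$

**Theorem 1.** *Let $h_\star,\bar M>0$ and $\nu\ge1$. There are $\tau,C_0>0$ with the following property. Suppose that*

$$0<\mu\le\nu,\qquad 1\le\tilde\lambda\le\nu\lambda\mu,\qquad 0<M\le\bar M.$$

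*Let $V\in C([0,T^\star);H^s)$ be a maximal solution of (FG) with $h\ge h_\star$ and $\|V\|_s\le M$ at $t=0$. Then $T^\star>1/(\tau M)$, and $\|V\|_s\le C_0M$ on $[0,1/(\tau M)]$.*

### Previous results

The main theorem of Duchêne [D, Theorem 1.3] is this statement for $\lambda^{-1}+\mu+(\lambda\mu)^{-1}\le\nu$ and $\tilde\lambda\in[1,\lambda\mu]$, with one further hypothesis. Either $\lambda\mu$ must be large, or $m=s$ and $\varepsilon\iota,\varepsilon\kappa$ must satisfy a pointwise smallness condition at $t=0$. Theorem 1 contains both cases and needs neither hypothesis.

The proof in [D] follows Schochet [S]: some derivatives are bounded by energy estimates, and the others are recovered from the equation. Duchêne, Duran and Msheik [DDM] recently extended this method to a general class of three-scale systems. Their argument uses a spectral projection for the stiff operator and a two-index family of admissible weights. I know of no simpler proof of the theorem than these, and I do not aim at the generality of [DDM].

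### What is new

We keep the norm of [D] and Schochet's division of the derivatives. The two main constructions of [D] are replaced.

1. **The symmetrizer.** The one in [D, §2.4] is not diagonal, and its positivity requires conditions on both $\iota$ and $\kappa$. We multiply $\iota$ by $\eta/h$ and divide $\kappa$ by $\eta/h$. The symmetrizer becomes $\operatorname{diag}(3,3hI,h\eta^{-2},h\eta^2)$. The first substitution takes a pressure as unknown, as is customary at low Mach number. The second keeps the coefficients of the stiff operator constant.

2. **The recovery of mixed derivatives.** In [D, §3.3] one builds nonlocal projections onto the kernel and range of the stiff operator, and inverts it on its range. One then estimates the two projections of each $\partial_t^jV$ in each $H^k$, and solves the coupled inequalities by induction on $j$ and $k$. Here the elementary Lemma 3 gives a single scalar recursion, (12). There are no projections, no inverse operator and no induction on the number of space derivatives.

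Sections 2–4 contain the complete proof and use no result of [D], [DDM] or [S]. Section 5 is a complement, not needed for Theorem 1. It constructs prepared data and deduces convergence to (SGN).

## 2. Standard tools

Write $\partial_0=\partial_t$. The multi-indices $\beta,\gamma$ refer to space and time, and $\beta_0$ is the number of time derivatives. We use three textbook facts.

**Products** [BS, Appendix C]. If $a,b\ge c\ge0$ and $a+b>c+d/2$, then $|fg|_c\lesssim|f|_a|g|_b$.

**Local existence** [K; BS, Chapter 10]. Consider a smooth Friedrichs-symmetrizable quasilinear system for which $0$ is a solution. Data in $H^s$ with values in a compact subset of the state space generate a unique solution in $\bigcap_{j\le s}C^j([0,T];H^{s-j})$. The time $T$ and the bound on the solution depend only on the compact set and an $H^s$ bound on the data. They are uniform when the coefficients depend smoothly on parameters in a compact set.

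This applies to (FG) on $\{h>0\}$. Its principal part is that of gas dynamics, with two transported quantities $\eta,w$ and the pressure

$$P=\frac{h^2}2-\frac{\lambda\mu}3\Big(\frac{\eta^2}h-\eta\Big),\qquad P_h>0.$$

It is symmetrized by the quadratic form $(dP)^2/(hP_h)+h|du|^2+d\eta^2+dw^2$. In particular, a solution continues as long as $|V|_s$ and $1/h$ stay bounded.

**The energy identity** [F]. Let $A_0,\dots,A_d$ be symmetric, bounded and Lipschitz in $(t,x)$, with $A_0$ uniformly positive. Let $L$ be a skew-symmetric first-order operator with constant coefficients. If $W,F\in C([0,T];L^2)$ and $\sum_iA_i\partial_iW=LW+F$ in distributions, then Friedrichs' mollifier lemma gives

$$\frac d{dt}(A_0W,W)=\sum_i\big((\partial_iA_i)W,W\big)+2(F,W).$$

All our weighted nonlinear estimates come from the following inequality. Its constant does not depend on $\theta$.

**Lemma 2.** *Let $0\le r\le s$. Then $\omega_j|\partial^\beta f\,\partial^\gamma g|_0\lesssim\|f\|_r\|g\|_s$ whenever*

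$$|\beta|\le r,\quad|\gamma|\le s,\quad|\beta|+|\gamma|\le r+1,\qquad \beta_0,\gamma_0\le j,\quad\beta_0+\gamma_0\le j+1.\tag{1}$$

*Consequently, for smooth $\Phi$,*

$$\|fg\|_r\lesssim\|f\|_r\|g\|_s,\qquad \|fg\|_s\lesssim\|f\|_{s-1}\|g\|_s+\|f\|_s\|g\|_{s-1},\qquad \|\Phi(f)-\Phi(0)\|_r\le C\|f\|_s,\tag{2}$$

*where $C$ depends only on $\Phi$ and a bound for $\|f\|_s$.*

*Proof.* The product maps $H^{r-|\beta|}\times H^{s-|\gamma|}$ to $L^2$, since the two indices add up to at least $s-1>d/2$. So it suffices to show $\omega_j\le\omega_{\beta_0}\omega_{\gamma_0}$. This is clear if $\beta_0\le m$ or $\gamma_0\le m$. Otherwise it follows from $\beta_0+\gamma_0-2m\le j-m$, which holds because $m\ge1$.

Leibniz's rule gives the first two bounds in (2). The third is clear for $r=0$ and follows by induction on $r$: differentiate $\partial_i\Phi(f)=\Phi'(f)\partial_if$, and apply the first assertion with $r-1$ to $\Phi'(f)-\Phi'(0)$ and $f$. ∎

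## 3. Two observations

### A diagonal symmetrizer

Set

$$\rho=\frac\eta h=1+\frac{\varepsilon\iota}h,\qquad p=\rho\iota,\qquad k=\frac\kappa\rho,\qquad U=(\zeta,u,p,k).$$

On $\{h>0,\ \rho>1/2\}$ the map $V\mapsto U$ is invertible, because $\rho=\frac12+(\frac14+\varepsilon p/h)^{1/2}$. The map and its inverse fix $0$. Both are smooth, also in $\varepsilon$ down to $\varepsilon=0$.

We have $\varepsilon p=\eta^2/h-\eta$ and $D\eta=w=\eta k/\delta$. Therefore

$$\varepsilon Dp=\frac{\eta^2}h\Big(\nabla\cdot u+\frac k\delta\Big)+\frac{\varepsilon pk}\delta,\qquad \eta\Big(Dk+\frac{k^2}\delta\Big)=\delta Dw=-\frac p{\varepsilon\delta h\eta}.$$

Since $pk=\iota\kappa$ and $\eta k=h\kappa$, the system (FG) becomes

$$\begin{aligned}3D\zeta+3h\nabla\cdot u&=0,\\ 3hDu+3h\nabla\zeta&=\varepsilon^{-1}\nabla p,\\ h\eta^{-2}Dp&=\varepsilon^{-1}(\nabla\cdot u+k/\delta)+h\eta^{-2}\iota\kappa/\delta,\\ h\eta^2Dk&=-\varepsilon^{-1}p/\delta-h^3\kappa^2/\delta.\end{aligned}$$

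We write this as

$$\sum_{i=0}^dA_i(U)\,\partial_iU=LU+G.\tag{3}$$

The $A_i$ are symmetric and smooth in $(U,\varepsilon)$, with $A_0=\operatorname{diag}(3,3hI,h\eta^{-2},h\eta^2)$, and

$$LU=\frac1\varepsilon\Big(0,\ \nabla p,\ \nabla\cdot u+\frac k\delta,\ -\frac p\delta\Big),\qquad G=\frac1\delta\big(0,\ 0,\ h\eta^{-2}\iota\kappa,\ -h^3\kappa^2\big).$$

### One integration by parts

Let $Z_p$ denote the $p$-component of a vector $Z$. Integration by parts gives

$$(LZ,W)=\big((LZ)_p,W_p\big)-\big(Z_p,(LW)_p\big).\tag{4}$$

In particular $L$ is skew-symmetric. Moreover, $\nabla Z_p$ and $-Z_p/\delta$ are components of $\varepsilon LZ$, and $\delta^2\le\nu$. Hence

$$|Z_p|_{n+1}\lesssim\varepsilon|LZ|_n.\tag{5}$$

Each term on the right of (4) thus contains a factor that gains both a derivative and a power of $\varepsilon$.

**Lemma 3.** *Let $1\le n\le s$. Let $A(x)\ge c>0$ be a symmetric matrix which is the sum of a constant and an $H^s$ function, both of norm at most $1/c$. Then for all $W\in H^n$ and $Z\in H^{n+1}$,*

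$$|W|_n\le K\big(|AW-LZ|_n+\varepsilon|LW|_{n-1}\big),\qquad K=K(d,s,\nu,c).$$

*Proof.* For $0<\sigma\le1$, equip $H^n$ with the inner product

$$\langle f,g\rangle=\sum_{|\alpha|\le n}\sigma^{2|\alpha|}(\partial_x^\alpha f,\partial_x^\alpha g).$$

The product rule gives $|[\partial_x^\alpha,A]W|_0\le K|W|_{|\alpha|-1}$, so $\langle AW,W\rangle\ge(c-K\sigma)\langle W,W\rangle$. We fix $\sigma$ small and obtain

$$|W|_n^2\le K\langle AW,W\rangle.\tag{6}$$

As $L$ has constant coefficients, (4) also holds for $\langle\cdot,\cdot\rangle$. With (5), it gives

$$|\langle LZ,W\rangle|\le K\big(|LZ|_n|W_p|_n+|Z_p|_{n+1}|LW|_{n-1}\big)\le K\varepsilon|LZ|_n|LW|_{n-1}.$$

Put $R=AW-LZ$, so that $|LZ|_n\le K(|W|_n+|R|_n)$. Substituting $AW=LZ+R$ in (6) yields

$$|W|_n^2\le K\big(|W|_n+|R|_n\big)\big(|R|_n+\varepsilon|LW|_{n-1}\big).$$

If $|W|_n\le|R|_n$ there is nothing to prove. Otherwise divide by $|W|_n$. ∎

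## 4. Proof of Theorem 1

We may assume $h_\star\le1$. From now on $K$ denotes constants depending only on $d,s,m,h_\star,\nu,\bar M$. The hypotheses give $\delta\le K$ and $\varepsilon\le K\theta$, hence $\varepsilon\omega_j\le K\omega_{j+1}$. The last two equations of (FG) read

$$\kappa/\delta=\varepsilon h^{-1}D\iota-\nabla\cdot u,\qquad \iota/\delta=-\varepsilon h^2D(h\kappa).\tag{7}$$

**Set-up.** Since $m\ge1$, the second identity in (7) gives $|\rho-1|\le K\varepsilon^2\delta M$ pointwise at $t=0$. If $\inf\rho(0)<3/4$, then $\varepsilon,\delta,M$ all lie in an interval $[1/K,K]$. The problem is then not singular, and the theorem follows from local existence. So assume $\rho(0)\ge3/4$.

Let $\Lambda\ge2$, to be chosen later. Consider any $T<T^\star$ with $T\le1/(\tau M)$ such that

$$\|V\|_s\le\Lambda M,\qquad h\ge h_\star/2,\qquad\rho\ge2/3\qquad\text{on }[0,T].\tag{8}$$

The letter $C$ denotes constants that may depend on $\Lambda$ as well, but not on $\tau$. We take $\tau$ larger than finitely many of them, so that $CMT\le1$ wherever this is used.

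Under (8), $(V,\varepsilon)$ stays in a compact set near which the change of unknowns and the $A_i$ are smooth. So (2) gives $\|U\|_s+\|A_i(U)-A_i(0)\|_s\le CM$.

Also $|\partial_th|+|\partial_t\rho|\le CM$ pointwise. For $\tau$ large, $h$ and $\rho$ therefore move by at most $h_\star/20$. This strictly improves the last two bounds in (8), and it shows that $1/K\le A_0\le K$. It remains to improve the first bound in (8).

**Step 1: the remainders.** We have $\|\varepsilon Df\|_{s-1}\le C\|f\|_s$, so (7) gives $\|(\iota,\kappa)\|_{s-1}\le C\delta M$. By the second bound in (2), this cancels the factor $1/\delta$ in $G$:

$$\|G\|_s\le CM^2.$$

Differentiating (3) gives $\sum_iA_i\partial_i\partial^\beta U=L\partial^\beta U+F_\beta$, where

$$F_\beta=\partial^\beta G-\sum_{i=0}^d\ \sum_{0\ne\gamma\le\beta}\binom\beta\gamma\,\partial^\gamma A_i\ \partial^{\beta-\gamma}\partial_iU.$$

Write $F_j$ for $F_\beta$ when $\partial^\beta=\partial_t^j$. We claim that

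$$\begin{aligned}&\text{(a)}\quad |F_\beta|_0\le CM^2 &&\text{if }|\beta|\le s,\ \beta_0<m,\\ &\text{(b)}\quad \omega_j|F_j|_{s-j}\le CM^2 &&\text{if }0\le j\le s,\\ &\text{(c)}\quad |\partial_tF_{m-1}|_{s-m}\le CM^2.\end{aligned}\tag{9}$$

The terms coming from $G$ are bounded by $\|G\|_s$. Every other term to be estimated in $L^2$ is a product of two differentiated factors, of total order at most $s+1$. So we need only check the conditions on time derivatives in (1), with $r=s$.

- In (a) there are at most $m$ time derivatives in all, and $\omega_m=1$.
- In (b) there are at most $j+1$, of which between $1$ and $j$ fall on $A_i$.
- In (c) the count is that of (b), with $j=m$.

Lemma 2 now gives (9). These estimates are pointwise in time, so at $t=0$ they hold with $K$ in place of $C$.

**Step 2: energy.** Put $Y_j=\omega_j|\partial_t^jU|_{s-j}$, so that $\|U\|_s=\sum_jY_j$. Let $W=\partial^\beta U$ with $\beta$ as in (9a), or let $W=\omega_s\partial_t^sU$. The energy identity and (9a), (9b) give $\frac d{dt}(A_0W,W)\le CM^3$. Hence $|W|_0^2\le K(M^2+CM^3T)\le KM^2$, that is,

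$$Y_0+\dots+Y_{m-1}+Y_s\le KM.\tag{10}$$

If $m=s$, this is the whole norm. In all cases $|U|_s\le KM$, so $|A_i(U)-A_i(0)|_s\le K$. Thus Lemma 3 applies to $A_0$ with a constant independent of $\Lambda$.

**Step 3: the indices $m\le j<s$.** For $0\le j<s$, write the differentiated equation as

$$A_0\partial_t^{j+1}U=L\partial_t^jU+R_j,\qquad R_j=F_j-\sum_{i=1}^dA_i\partial_i\partial_t^jU.$$

Then

$$\omega_j|R_j|_{s-j-1}\le CM,\qquad |R_{m-1}|_{s-m}\le KM.\tag{11}$$

The first bound follows from (9b) and $Y_j\le CM$. For the second, integrate (9c) in time and use (10):

$$|R_{m-1}|_{s-m}\le|F_{m-1}(0)|_{s-m}+CM^2T+KY_{m-1}\le KM.$$

For $m\le j<s$, apply Lemma 3 with $W=\partial_t^jU$, $Z=\partial_t^{j-1}U$ and $n=s-j$. Here $A_0W-LZ=R_{j-1}$ and $LW=A_0\partial_t^{j+1}U-R_j$. We obtain

$$Y_j\le K\big(\varepsilon\omega_j|\partial_t^{j+1}U|_{s-j-1}+\omega_j|R_{j-1}|_{s-j}+\varepsilon\omega_j|R_j|_{s-j-1}\big).$$

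The first term is at most $KY_{j+1}$. By (11), the second is at most $KM$ if $j=m$. If $j>m$ it is at most $C\theta M$, since then $\omega_j=\theta\omega_{j-1}$. The third is at most $C\theta M$. Therefore

$$Y_j\le KY_{j+1}+KM+C\theta M\qquad(m\le j<s).\tag{12}$$

Starting from (10) and descending from $j=s-1$, we find $\|U\|_s\le KM+C_1\theta M$, with $C_1\ge1$ a constant of type $C$.

**Step 4: conclusion.** Suppose first that $m=s$, or that $\theta\le\theta_0:=1/C_1$. Then $\|U\|_s\le KM$. By (2), $\|V\|_s\le K_1M$, with $K_1\ge1$ independent of $\Lambda$.

Choose $\Lambda=2K_1$. This fixes $\tau$ and $\theta_0$, and all three bounds in (8) have been strictly improved. By continuity, (8) holds at every $t<T^\star$ with $t\le1/(\tau M)$. The continuation criterion gives $T^\star>1/(\tau M)$.

Suppose finally that $m<s$ and $\theta>\theta_0$. Then $\theta_0^s\le\omega_j\le1$ for $j\le s$. The result follows from the case $m=s$, applied with $\theta_0^{-s}M$ and $\theta_0^{-s}\bar M$ in place of $M$ and $\bar M$. ∎

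## 5. Complement: prepared data and convergence

In [D], the main theorem is combined with a construction of prepared data [D, Theorem 1.4], inspired by Browning and Kreiss [BK]. We obtain such data by the classical device of truncating a formal slow solution. A divisibility argument then replaces the estimates of the singular terms.

Throughout this section $\mu\le\nu$, $\lambda\mu\ge1/\nu$, $h_0=1+\zeta_0\ge h_\star$ and $0<M\le\bar M$.

**Proposition 4.** *Let $1\le m<s$ and $|(\zeta_0,u_0)|_{s+m}\le M$. There are $c^{(1)},\dots,c^{(m)}$, independent of $\lambda$ and with $|c^{(i)}|_s\le KM$, such that the solution of (FG) with data $\zeta_0$, $u_0$ and*

$$\eta_0=h_0+\sum_{2\le i\le m,\ i\text{ even}}\lambda^{-i/2}c^{(i)},\qquad w_0=\sum_{1\le i\le m,\ i\text{ odd}}\lambda^{-(i-1)/2}c^{(i)}$$

*satisfies, at $t=0$,*

$$\sum_{j=0}^{m+1}|\partial_t^j(\zeta,u,\eta-1,w)|_{s-j}+\lambda\sum_{j=0}^m|\partial_t^j(\eta-h)|_{s-j}\le KM.$$

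This assumes $m$ more derivatives than the statement printed in the arXiv version of [D], and I have not optimized this number. Some loss is necessary. The conclusion keeps $w_0$ bounded in $H^s$ and forces $w_0\to-h_0\nabla\cdot u_0$ as $\lambda\to\infty$, so it implies $\nabla\cdot u_0\in H^s$.

*Proof.* We may assume $(\zeta_0,u_0)\in H^\infty$. Indeed, for fixed $\lambda,\mu$, the functions $c^{(1)},\dots,c^{(m)}$ constructed below and the quantities to be bounded depend continuously on the data in $H^{s+m}$.

*The formal solution.* Put $e=\lambda^{-1/2}\le\nu$ and $\eta=h+e^2q$. With $w=D\eta$, the system (FG) is equivalent to

$$\begin{gathered}Dh=-h\nabla\cdot u,\qquad Du+\nabla\zeta=\frac\mu{3h}\nabla(q+e^2q^2/h),\\ \mathfrak t[h]q=-h^3\big(\Delta\zeta+(\nabla\cdot u)^2+\operatorname{tr}((\nabla u)^2)\big)+e^2\Big(\frac\mu3h^3\nabla\cdot\big(h^{-1}\nabla(q^2/h)\big)-h^2D^2q\Big),\end{gathered}\tag{13}$$

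where $\mathfrak t[h]q=q-\frac\mu3h^3\nabla\cdot(h^{-1}\nabla q)$. The last equation is $q=-h^2D^2\eta$, with $D^2h$ computed from the first two.

The operator $\mathfrak t[h_0]$ is invertible by Lax–Milgram and elliptic regularity. For $1\le n\le s+m-2$,

$$|\varphi|_n+\mu|\varphi|_{n+2}\le K|\mathfrak t[h_0]\varphi|_n.\tag{14}$$

To see this, pair $h_0^{-3}\mathfrak t[h_0]\varphi$ with $\varphi$, and use (6) for $h_0^{-3}$ and $h_0^{-1}$, with $s+m$ in place of $s$. This bounds $|\varphi|_n+\delta|\nabla\varphi|_n$. The definition of $\mathfrak t$ then bounds $\mu|\Delta\varphi|_n$.

Solve (13) in formal series $f=\sum f_{a,j}e^at^j$, with $a$ even and $(\zeta,u)|_{t=0}=(\zeta_0,u_0)$. Proceed in the lexicographic order of $(a,j)$. The first two equations give $(\zeta,u)_{a,j}$ for $j\ge1$. The third then gives $\mathfrak t[h_0]q_{a,j}$. Only coefficients already found, with $a'+j'\le a+j$, are involved.

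By induction, (14) and the algebra property of $H^n$ for $n\ge s$ yield

$$|(\zeta,u,\mu q)_{a,j}|_{s+m-a-j}+|q_{a,j}|_{s+m-a-j-2}\le KM\qquad(a+j\le m-2).$$

In this induction the factor $e^2$ in $e^2D^2q$ and $e^2(\mu q)q$ lowers $a$ by two, which supplies the two derivatives needed.

For even $a$, set $c^{(a+2)}=q_{a,0}$ and $c^{(a+1)}=w_{a,0}$, where $w=-h\nabla\cdot u+e^2Dq$. Then $|c^{(i)}|_s\le KM$ for $i\le m$. The functions $c^{(1)}$ and $c^{(2)}$ are those of [D].

*The true solution.* In the unknown $X=(\zeta,u,z,w)$, with $z=eq$, the system reads

$$\begin{aligned}eD\zeta&=-eh\nabla\cdot u, & eDu&=-e\nabla\zeta+\frac\mu{3h}\nabla(z+ez^2/h),\\ eDz&=w+h\nabla\cdot u, & eDw&=-z/h^2.\end{aligned}$$

Hence $e^j\partial_t^jX$ is a universal polynomial in $e$, $\mu$, $1/h$, $X$ and the space derivatives of $X$. Each monomial vanishes for $X=0$ and contains at most $j$ derivatives. For our data, $e^j\partial_t^jX(0)$ is therefore a polynomial in $e$ of bounded degree, with coefficients bounded by $KM$ in $H^{s-j}$.

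The formal solution obeys the same polynomial identities, and its initial value agrees with $X(0)$ modulo $e^m$. So $e^j\partial_t^jX(0)$ is divisible by $e^{\min(j,m)}$. It follows that

$$\partial_t^j(\zeta,u,ez,w)(0)\quad(j\le m+1),\qquad e^{-1}\partial_t^jz(0)\quad(j\le m)$$

have at worst a simple pole at $e=0$. They are even in $e$, because the system and the data are invariant under $(e,z)\mapsto(-e,-z)$. Thus they have no pole, and the estimate follows. ∎

**Corollary 5.** *Let $s\ge5$ and $|(\zeta_0,u_0)|_{2s+1}\le M$. Prepare the data by Proposition 4, with $(s+1,s)$ in place of $(s,m)$. Then the solution of (FG) exists on $[0,1/(KM)]$, where it satisfies*

$$Du+\nabla\zeta+\frac\mu{3h}\nabla(h^2D^2h)=\frac\mu{3h}\nabla g,\qquad|g|_{s-4}\le KM/\lambda.$$

*If $(\zeta',u')\in C^1([0,T];H^4)$ solves (SGN) with the same data and $T\le1/(KM)$, then*

$$|(\zeta-\zeta',u-u')(t)|_0\le K'\mu t/\lambda\qquad(0\le t\le T).$$

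*Here $K'$ depends only on $K$, $T$ and the norm of $(\zeta',u')$.*

*Proof.* Since $\iota=\delta eq$ and $\kappa=\delta w/h$, Theorem 1 applies with $m=s$. It gives $\|(\zeta,u,\eta-1)\|_s\le KM$. From $\eta-h=-\lambda^{-1}h^2D^2\eta$ we get $\|\eta-h\|_{s-2}\le KM/\lambda$. The first claim follows, with

$$g=-h^2D^2(\eta-h)-h(\eta-h)D^2\eta.$$

For the second claim, put $v=-\delta\nabla\cdot u$ and $\pi=-\mu h^2D^2h$. Then

$$3D\zeta+3h\nabla\cdot u=0,\qquad 3hDu+3h\nabla\zeta=\nabla\pi+\mu\nabla g,\qquad h^3Dv=-\pi/\delta+h^3v\nabla\cdot u.$$

The primed solution satisfies the same symmetric system with $g=0$. Subtract, and pair with $(\zeta-\zeta',u-u',v-v')$. The terms in $\pi-\pi'$ cancel, and

$$v\nabla\cdot u-v'\nabla\cdot u'=(v-v')\,\nabla\cdot(u+u').$$

So $E=\int 3(\zeta-\zeta')^2+3h|u-u'|^2+h^3(v-v')^2$ satisfies $\frac{dE}{dt}\le K'(E+\mu|g|_1E^{1/2})$, with $E(0)=0$. Gronwall's lemma concludes the proof. ∎
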